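\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\uHom}{\operatorname{\underline{Hom}}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\soc}{\operatorname{soc}\nolimits}
\newcommand{\La}{\Lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{setup}{Setup}

\begin{document}
\title[The stable AR-quiver of an artinian Gorenstein algebra]{The stable Auslander-Reiten quiver of an artinian Gorenstein algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the commutative selfinjective algebras over an algebraically closed field whose stable Auslander-Reiten components all have tree class $A_{\infty}$. A local one of embedding dimension at least two has this property if and only if its quotient by the socle is not a fibre product. We also give a criterion for noncommutative algebras, which applies to every quadratic local selfinjective algebra of Loewy length at least five. Nothing is assumed about cohomology or about the growth of resolutions.
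\end{abstract}

\maketitle

\section{Introduction}

The shape of a component of the stable Auslander-Reiten quiver of a selfinjective algebra is recorded by its tree class. One would like to read the tree classes off from the algebra, and in particular to know when $A_{\infty}$ is the only one that occurs.

For group algebras, Webb showed in \cite{Webb} that the tree classes are finite or infinite Dynkin diagrams or Euclidean diagrams, and Erdmann proved in \cite{Erdmann} that only $A_{\infty}$ occurs in a wild block. Bergh and Erdmann reached the same conclusion in \cite{BerghErdmann} for wild quantum complete intersections with equal exponents at roots of unity. These proofs rest on a large supply of periodic modules.

The results available for more general selfinjective algebras depend on finiteness conditions as well. Green and Zacharia treated modules with bounded Betti numbers in \cite{GreenZacharia}, and Kerner and Zacharia extended Webb's theorem to modules of finite complexity in \cite{KernerZacharia}. Mart\'inez-Villa and Zacharia showed that the graded stable components of a selfinjective Koszul algebra of Loewy length at least four are of the form $\mathbb{Z}A_{\infty}$, provided the Koszul dual is Noetherian (cf.\ \cite{MartinezVillaZacharia}). Such conditions are very restrictive. The residue field of a commutative local algebra has finite complexity only when the algebra is a complete intersection, and little has been known about the components for other Gorenstein algebras (cf.\ the introduction of \cite{Puthenpurakal}).

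In this paper, we settle the question for all commutative selfinjective algebras over an algebraically closed field. Let $(R,\m)$ be a local one, of embedding dimension at least two. We show in Theorem \ref{maintheorem} that every stable component of $R$ has tree class $A_{\infty}$ if and only if $\m/\soc R$ is indecomposable. When $\m^3 \neq 0$, this says that $R$ is not a connected sum. We do not classify the other components which occur for connected sums. For noncommutative algebras, we give a sufficient condition in Theorem \ref{criterion}. It shows that only $A_{\infty}$ occurs for a local selfinjective algebra with homogeneous relations of degree at most $n$ and Loewy length at least $2n+1$.

As in \cite{Erdmann} and \cite{BerghErdmann}, we study kernels and cokernels of irreducible maps, but we use no periodic modules. The new ingredient is the following observation. If an irreducible monomorphism has a surjective syzygy, then the syzygy of its cokernel has a waist, that is, a nonzero proper submodule comparable with all the others. Moreover, the parts above and below the waist essentially split off from subquotients of projective modules.

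\section{Preliminaries}

Throughout, $k$ is an algebraically closed field and $\La$ is a finite dimensional selfinjective $k$-algebra with radical $J$. Modules are finitely generated left modules, and $\ell$ denotes length. The stable category is triangulated with suspension $\Sigma = \Omega^{-1}$, and the word ``stably'' refers to this category. We write $D$ for the $k$-dual and ``AR'' for ``Auslander-Reiten''. Recall that $\tau \simeq \nu\Omega^2$, where the Nakayama functor $\nu$ preserves length, and that the AR-formula reads
$$\uHom_{\La}(X,Y) \simeq D\uHom_{\La}(Y,\Sigma\tau X).$$
A nonzero map, in either direction, between a simple module and a module without projective summands is stably nonzero.

All the irreducible maps we consider are between nonzero modules without projective summands, which need not be indecomposable. Let $M \xrightarrow{f} N$ be such a map. Then $\Omega^n f$ is irreducible for every $n \in \mathbb{Z}$, and so it is either injective or surjective, but not both. Complete $f$ to a triangle
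$$\Omega N \xrightarrow{\delta} K \xrightarrow{\e} M \xrightarrow{f} N$$
in which $K$ has no projective summands. We call $K$ the \emph{fibre} of $f$. It is the kernel of $f$ when $f$ is surjective, whereas $\Sigma K$ is the cokernel when $f$ is injective. The maps $\delta$ and $\e$ are stably nonzero, since $f$ does not split. We shall use the following facts, due to Auslander and Reiten (cf.\ \cite[Section V.5]{ARS}).
\begin{itemize}
\item The module $K$ is indecomposable.
\item Suppose $f$ is injective, with cokernel $N \xrightarrow{g} C$. For any map $X \xrightarrow{u} C$, either $u$ factors through $g$ or $g$ factors through $u$. In particular, if $u$ is not surjective, then it factors through $g$.
\item Dually, if $f$ is surjective, then every non-injective map $K \to X$ factors through the inclusion $K \to M$.
\end{itemize}
Since $f\e$ and $\delta \circ \Omega f$ are stably zero, the first vanishes on $\soc K$, and the second has its image in $\rad K$. Therefore
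\begin{equation}\label{ends}
f \text{ injective} \Rightarrow \e(\soc K)=0, \qquad \Omega f \text{ surjective} \Rightarrow \delta(\Omega N) \subseteq \rad K. \tag{$\dagger$}
\end{equation}
The first lemma is essentially contained in \cite{GreenZacharia}.

\begin{lemma}\label{simple}
The fibre of an irreducible map $f$ is simple if and only if $f$ is surjective and $\Omega f$ is injective.
\end{lemma}

\begin{proof}
If $K$ is simple, then the claim follows from (\ref{ends}), because $\e$ and $\delta$ are nonzero. Conversely, suppose that $f$ is surjective and $\Omega f$ is injective. Then $\e$ is the kernel of $f$, and $\delta$ is the cokernel of $\Omega f$. The inclusion of a simple proper submodule of $K$ would factor through $\delta$, and so $\e$ would vanish on it. Hence $K$ is simple.
\end{proof}

Our interest lies in the opposite change. We say that an irreducible map $f$ is \emph{turning} if $f$ is injective and $\Omega f$ is surjective. Given such a map, call a submodule of its fibre $K$ \emph{low} if its inclusion factors stably through $\delta$, and \emph{high} if $\delta$ factors stably through its inclusion. Every submodule is low or high, by the second fact above. Note that $X$ is low if and only if $\e|_X$ is stably zero, and that $Y$ is high if and only if $K \to K/Y$ factors stably through $\e$.

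These notions are self-dual. If $f$ is turning, then $D\Omega f$ is a turning map over $\La^{\mathrm{op}}$ with fibre $DK$, and the roles of $\delta$ and $\e$ are interchanged. Thus $X \subseteq K$ is low if and only if $D(K/X) \subseteq DK$ is high, and vice versa.

The following lemma is the key to all our results. It shows that $K$ has a waist in the sense of \cite{AGR}.

\begin{lemma}\label{waist}
Let $K$ be the fibre of a turning map. There is a submodule $W$ which contains every low submodule and is contained in every high submodule. Moreover, $\soc K \subseteq W \subseteq \rad K$, and
$$W = \rad^a K = \soc^b K$$
for positive integers $a$ and $b$ whose sum is the Loewy length of $K$.
\end{lemma}

\begin{proof}
Let $X$ be low and $Y$ be high, and let $P$ be the injective envelope of $K$. The composite $X \to K \to K/Y$ is stably zero, so it extends to $P$. As $P$ is projective, the extension lifts to a map $P \xrightarrow{h} K$. Since $K$ is indecomposable and not projective, $g = 1 - h|_K$ is an automorphism of $K$, and it satisfies $gX \subseteq Y$.

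Since $\End_{\La}(K)$ is local with residue field $k$, there is a composition series
$$0 = K_0 \subset K_1 \subset \cdots \subset K_t = K$$
whose terms are invariant under all endomorphisms: refine the filtration of $K$ by the powers of $\rad \End_{\La}(K)$. Now $0$ is low and $K$ is not, so for some $i$ the module $K_i$ is low and $K_{i+1}$ is high. By the first paragraph, every high submodule contains $K_i$, and every low submodule lies in $K_{i+1}$.

Suppose there are both a low $X \not\subseteq K_i$ and a high $Y \not\supseteq K_{i+1}$. With $g$ as above, we get $gX \subseteq Y \cap K_{i+1} = K_i$, and therefore $X \subseteq K_i$, a contradiction. Hence one of $K_i$ and $K_{i+1}$ can be taken as $W$.

By (\ref{ends}), the socle of $K$ is low and the radical is high, so $W$ lies between them. Furthermore, $W$ is comparable with every submodule. Thus $\rad^{a+1}K \subsetneq W \subseteq \rad^a K$ for some $a \ge 1$. A complement of $W/\rad^{a+1}K$ in the semisimple module $\rad^aK/\rad^{a+1}K$ is comparable with it, and is therefore zero. This gives $W = \rad^a K$, and dually $W = \soc^b K$ with $b \ge 1$. The last claim follows by computing the Loewy length of $W$ in both ways.
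\end{proof}

The next lemma relates the high submodules to the structure of the projective modules.

\begin{lemma}\label{extension}
Let $K$ be the fibre of a turning map $f$, let $P$ be its injective envelope, and let $P'$ be any maximal submodule of $P$.
\begin{enumerate}
\item If $Y$ is high, then the projection $K \to K/Y$ extends to $P'$. Thus $K/Y$ is a direct summand of $P'/Y$.
\item Every non-invertible endomorphism of $K$ factors stably through $\e$, and extends to a map $P' \to K$.
\item $K \cap \rad P' = \rad K$. In particular, $K \not\subseteq \rad^2 P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $K \subseteq \rad P \subseteq P'$, and the sequence $0 \to M \xrightarrow{f} N \to P/K \to 0$ is the pushout of $0 \to K \to P \to P/K \to 0$ along $\e$. The inclusion $P'/K \to P/K$ is not surjective, so it factors through $N$. This means that $\e$ extends to $P'$. A stably zero map defined on $K$ extends to $P$. Consequently, every map which factors stably through $\e$ extends to $P'$, and (1) follows.

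If $\rho \in \End_{\La}(K)$ is not invertible, then $\Omega\rho$ is a non-injective endomorphism of $\Omega K = \Ker \Omega f$. It therefore factors through $\Omega\e$, and (2) follows. For (3), apply (1) to $Y = \rad K$.
\end{proof}

We shall often impose the following condition on $\La$:
\begin{equation}\label{aperiodic}
\text{if $S$ is simple and $n \ge 1$, then $\Omega^n S$ is not simple.} \tag{$*$}
\end{equation}
When it holds, at most one of the modules $\Omega^n K$ is simple. By Lemma \ref{simple}, the maps $\Omega^n f$ are then either all injective or all surjective for $n \gg 0$, and similarly for $n \ll 0$. We call $f$ \emph{critical} if $\Omega^n f$ is injective for $n \ll 0$ and surjective for $n \gg 0$. We close the section by describing the turning maps that a critical map provides.

\begin{lemma}\label{cases}
Suppose that $\La$ satisfies \emph{(\ref{aperiodic})} and has a critical map. Then one of the following holds.
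\begin{enumerate}
\item There is a turning map with fibre $K$ such that neither $\Omega K$ nor $\Sigma K$ is simple.
\item There is a simple module $S$, with projective cover $Q$ and injective envelope $E$, and there are turning maps with fibres $\rad Q$ and $E/S$, having the following property. If $L/S \subseteq E/S$ is low, and $Y \subseteq \rad Q$ is a submodule such that the composite $Q/Y \to S \to L$ is stably zero, then $Y$ is low.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be critical, and suppose that (1) fails. Some $\Omega^n f$ is turning, so after shifting $f$ we may assume that its fibre is a simple module $S$. By Lemma \ref{simple}, the map $f$ is surjective and $\Omega f$ is injective. As $f$ is critical, the map $\Omega^n f$ is turning for some $n \ge 1$ and for some $n \le -1$. For each such $n$, one of the modules $\Omega^{n \pm 1}S$ is simple, and so $n = \pm 1$ by (\ref{aperiodic}). Thus $\Omega f$ and $\Sigma f$ are both turning, with fibres $\rad Q$ and $E/S$.

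The inclusion $L/S \to E/S$ is the third map in the triangle $S \to L \to L/S \to \Sigma S$. Hence, if $L/S$ is low, then $S \xrightarrow{\e} M$ factors stably through $L$. For $Y$ as in the statement, the composite $Q/Y \to S \xrightarrow{\e} M$ is then stably zero. Applying $\Omega$, we see that the restriction of $\Omega\e$ to $Y$ is stably zero.
\end{proof}

\section{Selfinjective algebras}

In this section, we first show that a component with no critical maps is, with one exception, of tree class $A_{\infty}$. We then give a criterion which rules out critical maps.

By \cite{HPR}, a stable component containing a $\tau$-periodic module is a tube, and so has tree class $A_{\infty}$, unless it belongs to a block of finite representation type. The latter is impossible under (\ref{aperiodic}). By \cite{Zhang}, every other stable component is of the form $\mathbb{Z}\Delta$, for a locally finite quiver $\Delta$ without oriented cycles; here we replace valuations by multiple arrows. By a \emph{star} we mean a finite tree with exactly one branch vertex, that vertex having three neighbours. The length comparisons in the next proof are of the kind used in \cite{Liu} and \cite{KernerZacharia}.

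\begin{lemma}\label{shape}
Suppose that $\La$ satisfies \emph{(\ref{aperiodic})} and has no critical maps. If $\Theta = \mathbb{Z}\Delta$ is a non-$\tau$-periodic stable component, then the graph of $\Delta$ is either $A_{\infty}$ or a star which is not Dynkin.
\end{lemma}

\begin{proof}
Write $A \prec B$ if $\ell(\tau^nA) < \ell(\tau^nB)$ for $n \gg 0$. Let $A \to Z$ be an irreducible map with $Z \in \Theta$ and $A \prec Z$. We claim that $A$ is indecomposable, and that the corresponding edge of $\Delta$ starts an \emph{arm}. By this we mean a finite path which passes through vertices of valency two and ends in a vertex of valency one.

Suppose that $A = A_1 \oplus A_2$ with both summands nonzero. The module $\tau Z$ occurs in the middle term of the AR-sequence ending in any indecomposable summand of $A$, so $\ell(\tau^nA_i) + \ell(\tau^{n+1}A_i) \ge \ell(\tau^{n+1}Z)$. Adding these two inequalities and using $A \prec Z$, we obtain $\ell(\tau^nZ) > \ell(\tau^{n+1}Z)$ for all large $n$, which is absurd. Hence $A$ is indecomposable.

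Put $Z_0 = Z$ and $Z_1 = A$, and let $\tau Z_0 \oplus Z_2$ be the nonprojective part of the middle term of the AR-sequence ending in $Z_1$. Only finitely many AR-sequences have a projective middle summand. We may therefore choose $n_0$ such that none of them ends in $\tau^{n_0}Z$ or in one of its predecessors in $\Theta$, and such that $\ell(\tau^nZ_1) < \ell(\tau^nZ_0)$ for $n \ge n_0$. Then
$$\ell(\tau^nZ_1) - \ell(\tau^nZ_2) = \ell(\tau^{n+1}Z_0) - \ell(\tau^{n+1}Z_1) > 0$$
for $n \ge n_0$. Thus $Z_2$ is zero or indecomposable, and in the latter case we can repeat the step with the same $n_0$. The lengths $\ell(\tau^{n_0}Z_i)$ decrease strictly, so the process stops. This proves the claim.

Now let $A \oplus B$ be the nonprojective part of the middle term of the AR-sequence ending in any $Z \in \Theta$, with $A$ and $B$ nonzero. The map $\tau Z \xrightarrow{f} A$ is not critical. If $\Omega^n f$ is injective for $n \gg 0$, then $\tau Z \prec A$, hence $B \prec Z$, and the claim applies to $B$. Otherwise $\Omega^n f$ is surjective for $n \ll 0$, and the dual of the claim applies to $A$. So whenever the edges at a vertex of $\Delta$ are divided into two nonempty sets, one of the sets consists of a single edge starting an arm.

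It follows that all valencies are at most three, that three arms start at a vertex of valency three, and that at least one arm starts at a vertex of valency two. The graph is therefore $A_{\infty}$, some $A_m$, or a star. It is not a finite Dynkin diagram. Indeed, for $n \gg 0$ the length vectors of the sections $\tau^n\Delta$ are obtained from each other by the Coxeter transformation, and in the Dynkin case no vector remains positive under all its powers.
\end{proof}

We next exclude stars for local algebras. For the Euclidean case, compare \cite{Scherotzke}. The wild case adapts the argument by which Kerner proved the vanishing of maps between distant regular modules in \cite{Kerner}.

\begin{lemma}\label{nostar}
If $\La$ is local, then it has no stable component $\Theta = \mathbb{Z}\Delta$ with $\Delta$ a star which is not Dynkin.
\end{lemma}

\begin{proof}
Suppose there is one. The lengths of the modules in $\Theta$ are unbounded, by Auslander's theorem \cite[Theorem VI.1.4]{ARS}. If $\Omega\Theta = \Theta$, then $\Omega$ preserves the $\tau$-orbit of the branch vertex $Z$, say $\Omega Z \simeq \tau^cZ$. Then $\tau Z \simeq \nu\tau^{2c}Z$, so the length is periodic on this orbit, and hence bounded on $\Theta$. This shows that $\Omega\Theta \neq \Theta$.

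One of the isomorphic components $\Theta$ and $\Omega\Theta$ therefore does not contain $J$, and the length is a positive additive function on it. When $\Delta$ is Euclidean, such a function on $\mathbb{Z}\Delta$ has defect zero and is bounded. Hence $\Delta$ is wild.

Identify $\Delta$ with a section of $\Theta$ in which each vertex is a sink or a source. For a module $X$ and $n \in \mathbb{Z}$, put
$$F_nX = \bigoplus_{Z \in \Delta}\uHom_{\La}(\tau^{-n}Z,X).$$
This is a representation of the quiver $\Delta^{\mathrm{op}}$, once we choose irreducible maps on $\Delta$ and obtain those on the other sections successively from AR-triangles. If $X$ has no summand in $\Sigma\Theta$, then each AR-triangle $Z \to Z' \to \tau^{-1}Z \to \Sigma Z$ of $\Theta$ induces an exact sequence
$$0 \to \uHom_{\La}(\tau^{-1}Z,X) \to \uHom_{\La}(Z',X) \to \uHom_{\La}(Z,X).$$
For such $X$ we therefore have $F_{n+1}X \simeq C^+F_nX$, where $C^+$ is the left exact Coxeter functor of \cite{BGP}. Say that $X$ \emph{vanishes on the right} if $F_nX=0$ for $n \gg 0$, and \emph{on the left} if $F_nX = 0$ for $n \ll 0$. We note the following.
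\begin{enumerate}
\item[(a)] If $X$ has no summand in $\Sigma\Theta$ and vanishes on the left, then $F_nX=0$ for all $n$.
\item[(b)] If $X$ has no summand in $\Theta$ and vanishes on the right, then $F_nX=0$ for all $n$. This is because every map from a module in $\Theta$ to $X$ factors through the left almost split map.
\item[(c)] The modules $k$ and $\Omega k$ vanish on neither side, since $\La$ is local.
\end{enumerate}

Let $\Theta'$ be $\Theta$ or $\Omega\Theta$, and assume that $\Theta' \neq \Sigma\Theta$. We claim that every $X \in \Theta'$ vanishes on the right. If not, then $F_0X$ has an indecomposable summand $U$ which is not preprojective. Since $\Theta' \neq \Sigma\Theta$, the functor $F_0$ takes the left almost split maps of $\Theta'$ to monomorphisms. Hence there is an infinite path $X \to X_1 \to X_2 \to \cdots$ in $\Theta'$ for which all the maps $U \to F_0X_t$ are nonzero. Let $U_t$ be an indecomposable summand of the image. It is a quotient of $U$, so it is not preprojective, and its dimension is bounded.

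Write $X_t = \tau^{-n_t}X_t'$, with $X_t'$ in a fixed section of $\Theta'$; then $n_t \to \infty$. For large $t$, the representation $(C^+)^{n_t}U_t$ embeds in $F_{n_t}X_t$, which has the same dimension as $F_0X_t'$. Let $\Phi$ be the Coxeter transformation and $v_t$ the dimension vector of $U_t$. We have shown that $v_t$ and $\Phi^{n_t}v_t$ take only finitely many values. Thus some $v_t$ has a finite $\Phi$-orbit, and the sum of this orbit is a positive vector fixed by $\Phi$. Such a vector exists only for Euclidean diagrams, and the claim follows.

In particular, the modules in $\Theta$ vanish on the right. By the AR-formula, those in $\Sigma\Theta$ vanish on the left. So do those in $\Omega\Theta$: either $\Omega\Theta = \Sigma\Theta$, or the claim and (b) apply. By (c), neither $k$ nor $\Omega k$ lies in $\Theta \cup \Sigma\Theta$.

Choose a map $Z_0 \to k$, with $Z_0$ a direct sum of modules in $\Delta$, such that $F_0Z_0 \to F_0k$ is surjective. As $k \notin \Theta$, every map to $k$ from a predecessor of $\Delta$ factors through a sum of modules in $\Delta$. Hence $F_nZ_0 \to F_nk$ is surjective for all $n \le 0$. Form a triangle
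$$Z_1 \oplus X \to Z_0 \to k \to \Sigma Z_1 \oplus \Sigma X,$$
where $Z_1$ is a sum of modules in $\Theta$ and $X$ has no summand in $\Theta$. For $n \le 0$, the space $F_n\Sigma X$ embeds in $F_n\Sigma Z_0$, so $\Sigma X$ vanishes on the left. By (a), $F_n\Sigma X=0$ for all $n$, and the AR-formula gives $\uHom_{\La}(X,Z_0)=0$. Then $\Sigma X$ is a summand of $k$, and so it is zero by (c).

Finally, since $\Omega Z_0$ vanishes on the left, the triangle shows that $F_n\Omega k$ embeds in $F_nZ_1$ for $n \ll 0$. The latter is annihilated by a power of $C^+$, and hence so is the former. Thus $\Omega k$ vanishes on the right, contradicting (c).
\end{proof}

For local algebras, we can now summarize as follows.

\begin{lemma}\label{reduction}
Let $\La$ be local with $\dim J/J^2 \ge 2$. If some stable component is not of tree class $A_{\infty}$, then $\La$ satisfies \emph{(\ref{aperiodic})} and has a critical map.
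\end{lemma}

\begin{proof}
The algebra is of infinite representation type. If (\ref{aperiodic}) fails, then $k$ is periodic, so the component of $J$ is a tube, and all modules have bounded Betti numbers. The other components are regular. By \cite{GreenZacharia}, a regular component containing a module with bounded Betti numbers is a tube or of the form $\mathbb{Z}A_{\infty}$. Therefore (\ref{aperiodic}) holds, and Lemmas \ref{shape} and \ref{nostar} produce a critical map.
\end{proof}

We come to the first of our two theorems. Its hypotheses concern only the upper and lower layers of the projective modules.

\begin{theorem}\label{criterion}
Let $\La$ be a finite dimensional selfinjective algebra over an algebraically closed field. Suppose that the following hold for some integer $r \ge 2$.
\begin{enumerate}
\item[(i)] As $Q$ runs through the isomorphism classes of indecomposable projective modules, the modules $\rad Q/\rad^rQ$ are indecomposable and pairwise non-isomorphic, and the same is true over $\La^{\mathrm{op}}$.
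\item[(ii)] $\soc^{2r-3}\La \subseteq J^2$.
\end{enumerate}
If $\La$ is local with $\dim J/J^2 \ge 2$, then every stable AR-component is of tree class $A_{\infty}$. In general, if $\La$ satisfies \emph{(\ref{aperiodic})}, then every stable AR-component with infinitely many $\tau$-orbits is of tree class $A_{\infty}$.
\end{theorem}

\begin{proof}
By Lemmas \ref{shape} and \ref{reduction}, it suffices to assume (\ref{aperiodic}) and exclude both cases of Lemma \ref{cases}.

Let $K$ be the fibre of a turning map, with injective envelope $P$. We first show that if $\rad^{r-1}K$ is high, then $\Sigma K$ is simple. Put $\overline{K} = K/\rad^{r-1}K$. Let $P \xrightarrow{\pi} Q$ be any surjection onto an indecomposable projective module, and write $P = Q \oplus \Ker\pi$. By Lemma \ref{extension}, the projection $K \to \overline{K}$ extends to a map
$$\rad Q \oplus \Ker\pi \xrightarrow{(\rho,\rho')} \overline{K}.$$
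As $K \subseteq \rad P$, the contribution of $\rho'$ on $K$ lies in $\rad\overline{K}$. Hence $\rho\pi$ induces an automorphism of $\overline{K}$. The map $\overline{K} \xrightarrow{\overline{\pi}} \rad Q/\rad^rQ$ is therefore a split monomorphism, and by (i) it is an isomorphism.

This holds for every $\pi$, so $P \simeq Q^p$ for some $p$, again by (i). If $p \ge 2$, let $\pi_1$ and $\pi_2$ be two of the projections. Then $\overline{\pi}_2$ and all the maps $\overline{\pi}_1 - \lambda\overline{\pi}_2$ with $\lambda \in k$ are invertible, which is impossible over an algebraically closed field. Thus $P = Q$ and $K = \rad Q$, so $\Sigma K$ is simple. Dually, if $\soc^{r-1}K$ is low, then $\Omega K$ is simple.

Suppose we are in case (1), and let $W = \rad^aK = \soc^bK$ be as in Lemma \ref{waist}. The module $\rad^{r-1}K$ is low and not high, whereas $\soc^{r-1}K$ is high and not low. Hence $a,b \le r-1$. Since $W$ is itself low or high, at least one of these inequalities is strict. The Loewy length of $K$ is then at most $2r-3$, and (ii) gives $K \subseteq \rad^2P$. This contradicts Lemma \ref{extension}.

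Suppose we are in case (2). By (ii), we have $\rad^{2r-2}E \neq 0$ and $\rad^{2r-2}Q \neq 0$. Put $L = \rad^{r-1}E$ and $Y = \soc^{r-1}Q$. Since $\Sigma^2S$ and $\Omega^2S$ are not simple, $L/S$ is low and $Y$ is not. Write $Q = \La e$ with $e$ an idempotent, and let $s \in S$ be the image of $e$. Since $S \subseteq J^{r-1}L$, we can write $s = \sum_{i=1}^t c_il_i$ with $c_i \in eJ^{r-1}$ and $l_i \in L$. The left and right socle series of $\La$ coincide, so $Yc_i = 0$. The composite $Q/Y \to S \to L$ therefore factors through $\La^t$. Then $Y$ is low, a contradiction.
\end{proof}

For graded algebras, the hypotheses follow from a bound on the degrees of the relations.

\begin{corollary}\label{graded}
Let $\La$ be a selfinjective algebra given by a quiver with homogeneous relations of degrees between $2$ and $n$. Suppose that every indecomposable projective module has Loewy length at least $2n+1$.
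\begin{enumerate}
\item If $\La$ is local, then every stable AR-component is of tree class $A_{\infty}$.
\item If $\La$ satisfies \emph{(\ref{aperiodic})}, for example if it is Koszul, then every stable AR-component with infinitely many $\tau$-orbits is of tree class $A_{\infty}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $r = n+1$, and let $Q$ be indecomposable projective of Loewy length $h$. Every nonzero homogeneous element of $Q$ has a nonzero multiple in degree $h-1$, so $\soc^iQ = \rad^{h-i}Q$. This gives (ii).

The module $\rad Q$ has generators in degree one and relations in degrees at most $n$. Hence degree zero maps between the modules $\rad Q/\rad^rQ$ lift uniquely to degree zero maps between the modules $\rad Q$. A nontrivial idempotent or an isomorphism between the former induces one of degree zero, by passing to associated graded modules. Now (i) follows, because $\rad Q$ has a simple socle which determines $Q$.

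In (1), the bound on the Loewy length excludes $k[x]/(x^h)$, so $\dim J/J^2 \ge 2$. Finally, suppose that $\La$ is Koszul, and let $S$ be simple in degree zero. For $i \ge 1$, the module $\Omega^iS$ is generated in degree $i$ and has its socle in degrees at least $i+3$, so (\ref{aperiodic}) holds.
\end{proof}

As a further example, take the quantum complete intersection
$$k\langle x_1,\dots,x_c\rangle/(x_i^a,\ x_ix_j - q_{ij}x_jx_i)$$
with $a,c \ge 2$ and arbitrary nonzero commutators. A degree zero endomorphism of $J/J^3$ is given by a linear map $\phi$ on the span of the $x_i$ such that $1 \otimes \phi$ preserves the space of quadratic relations, and such a map is scalar. So Theorem \ref{criterion} applies with $r=3$ whenever $c(a-1) \ge 4$. This includes all the wild algebras of \cite{BerghErdmann} except those with $a=2$ and $c=3$.

\section{Commutative Gorenstein algebras}

Over a commutative algebra waists are scarce, and this makes a complete answer possible. We fix the following notation for the rest of the paper.

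\begin{setup}
\begin{enumerate}
\item Let $(R,\m)$ be a commutative local selfinjective $k$-algebra of finite dimension, with $\dim \m/\m^2 \ge 2$.
\item Let $\sigma = \soc R$, a simple ideal contained in $\m^2$.
\item For an ideal $I$, denote its annihilator by $I^{\perp}$.
\end{enumerate}
\end{setup}

Recall that $I^{\perp\perp} = I$ and $\ell(I^{\perp}) = \ell(R/I)$, and that every map $I \to R$ is multiplication by an element of $R$. We begin with the waists.

\begin{lemma}\label{uniserial}
Let $K$ be an $R$-module and $a \ge 2$. If $W = \m^aK$ is nonzero and comparable with every submodule of $K$, then $W$ is uniserial.
\end{lemma}

\begin{proof}
Put $V = \m/\m^2$ and $G_i = \m^iK/\m^{i+1}K$. If $u \in \m^{a-1}K \setminus W$, then $W \subsetneq Ru$, and so $W = \m u$. Hence $Vu = G_a$ for every nonzero $u \in G_{a-1}$.

Let $V_0 \subseteq V$ be the annihilator of $G_{a-2}$; by commutativity, it also annihilates $G_{a-1}$. For a nonzero linear form $\lambda$ on $G_a$, consider the pairing
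$$V/V_0 \times G_{a-1} \to k, \qquad (v,u) \mapsto \lambda(vu).$$
Its right kernel is zero by the first paragraph. If $v$ lies in its left kernel, then $vG_{a-2}$ lies in its right kernel, so $v \in V_0$. The pairing is therefore perfect for every $\lambda \neq 0$. Its determinant is a homogeneous polynomial in $\lambda$ of positive degree, so $\dim G_a = 1$.

Write $G_a = kvu$ with $v \in V$ and $u \in G_{a-1}$. Then $G_{a+1} = vVu = vG_a$, and by induction $G_{i+1} = vG_i$ for all $i \ge a$. Hence $\dim G_i \le 1$ for $i \ge a$.
\end{proof}

We now rule out the two cases of Lemma \ref{cases}, starting with the second.

\begin{lemma}\label{second}
Case \emph{(2)} of Lemma \ref{cases} does not occur over $R$.
\end{lemma}

\begin{proof}
Suppose it does; the two fibres are then $\m$ and $R/\sigma$. The submodule $W \subseteq \m$ of Lemma \ref{waist} equals $\m^{a+1} = \soc^bR$, and it is comparable with every ideal. By Lemma \ref{uniserial} applied to the module $R$, it is uniserial. Since $\soc^2R/\sigma$ is dual to $\m/\m^2$, we get $W = \sigma$. Thus no ideal properly containing $\sigma$ is low. By duality, the corresponding submodule of $R/\sigma$ is $\m/\sigma$, and so $L/\sigma$ is low whenever $\sigma \subseteq L \subsetneq \m$.

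Choose $x,y \in \m$ such that $xy$ generates $\sigma$, and put $L = (x)$ and $Y = (y)^{\perp}$. Since $\m$ is not principal, $L/\sigma$ is low and $Y$ is not. However, up to a scalar, the composite $R/Y \to k \to L$ factors as $R/Y \xrightarrow{y} R \xrightarrow{x} L$. Hence $Y$ is low, a contradiction.
\end{proof}

\begin{lemma}\label{first}
If $\m/\sigma$ is indecomposable, then case \emph{(1)} of Lemma \ref{cases} does not occur over $R$.
\end{lemma}

\begin{proof}
An element of $\soc^2R$ outside $\m^2$ would span a simple proper summand of $\m/\sigma$. Hence $\soc^2R \subseteq \m^2$.

Suppose that $K$ is a fibre as in case (1), and let $W = \m^aK = \soc^bK$ be as in Lemma \ref{waist}. By Lemma \ref{extension}(3), the Loewy length $a+b$ of $K$ is at least three. After dualizing if necessary, we may assume that $a \ge 2$. Then $W$ is uniserial by Lemma \ref{uniserial}, so $K$ has a simple socle, and we may identify $K$ with an ideal $I$. We have $\sigma \subsetneq I$ since $K$ is not simple, and $I \subsetneq \m$ since $\Sigma K$ is not simple. Moreover, $I \cap \m^2 = \m I$ by Lemma \ref{extension}(3).

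If $I \cap I^{\perp} = \sigma$, then $I + I^{\perp} = \m$, and $\m/\sigma$ is the direct sum of the nonzero modules $I/\sigma$ and $I^{\perp}/\sigma$. There is therefore an element $w \in I \cap I^{\perp}$ outside $\sigma$. We shall reach a contradiction by showing that $\m w = 0$.

Let $z \in \m$. By Lemma \ref{extension}(2), multiplication by $z$ on $I$ extends to a map $\m \to I$. This map is multiplication by some element $z'$, which lies in $\m$ because $I \neq \m$. Thus $z - z' \in I^{\perp}$ and $z'\m \subseteq I \cap \m^2 = \m I$. Consequently
$$\m^2 \subseteq \m I + I^{\perp}.$$
In particular, $\m^2$ annihilates $I \cap I^{\perp}$. Hence $(w)$ has length two, and $I \cap I^{\perp} \subseteq I \cap \soc^2R \subseteq \m I$. It also follows that
\begin{equation}\label{independent}
I \cap (I^{\perp} + \m^2) = I \cap (I^{\perp} + \m I) = \m I. \tag{$\ddagger$}
\end{equation}

Next, we show that every ideal of length two in $I$ is high. Suppose that $(w)$ is low, and let $z \in \m$. Multiplication by $z$ on $I$ factors stably through $\e$, so its restriction $(w) \to I$ is stably zero, and extends to a map $R \to I$. Then $zw \in wI = 0$ for all $z \in \m$, contrary to the choice of $w$. So $(w)$ is high and not low. Every low submodule lies in $W \subseteq (w)$, and therefore in $\sigma$, as required.

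We now construct a nonzero linear form $\lambda$ on $\m$, vanishing on $I^{\perp} + \m^2$, whose kernel $\n$ satisfies $w \in \n I$. Since $w \in \m I$, we can write $w = \sum x_iy_i$, where the $x_i$ are minimal generators of $I$ and $y_i \in \m$. Multiplication by $w$ defines a nonzero linear form $\lambda_0 \colon \m \to \sigma \simeq k$, which vanishes on $I + I^{\perp} + \m^2$. If $\lambda_0(y_i) = 0$ for all $i$, take $\lambda = \lambda_0$.

Otherwise, note that the $x_i$ are linearly independent modulo $I^{\perp} + \m^2$, by (\ref{independent}). We may therefore choose $\lambda$, vanishing on $I^{\perp} + \m^2$, with $\sum\lambda(x_i)\lambda_0(y_i) \neq 0$. Adding a multiple of $\lambda_0$ to $\lambda$ does not change the values $\lambda(x_i)$, and in this way we can arrange that
$$\sum\lambda(x_i)\lambda(y_i) = 0.$$
Choose $u \in I$ with $\lambda(u) = 1$. Modulo $\n I$ we have $x_iy_i \equiv \lambda(y_i)x_iu \equiv \lambda(x_i)\lambda(y_i)u^2$. Summing over $i$ gives $w \in \n I$.

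The subspace $\n$ is an ideal of colength two containing $I^{\perp}$, so $Y = \n^{\perp}$ is an ideal of length two in $I$. It is high, and by Lemma \ref{extension}(1) there is an ideal $I'$ with $I + I' = \m$ and $I \cap I' = Y$. Now $wI = 0$ and
$$wI' \subseteq \n II' \subseteq \n Y = 0.$$
Hence $\m w = 0$, which is the desired contradiction.
\end{proof}

We can now prove the main result. The implication from (2) to (3) is a special case of an argument of Kawata (cf.\ \cite{Kawata}). For the last statement, we use the characterization in \cite[Theorem 4.3]{ACLY}: the algebra $R$ is a nontrivial connected sum over $k$ if and only if $\m$ has a minimal generating set $y_1,\dots,y_s,z_1,\dots,z_t$, with $s,t \ge 1$ and $y_iz_j = 0$ for all $i,j$.

\begin{theorem}\label{maintheorem}
Let $k$ be an algebraically closed field, and $(R,\m)$ a finite dimensional commutative local Gorenstein $k$-algebra with $\dim\m/\m^2 \ge 2$. The following are equivalent.
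\begin{enumerate}
\item Every stable AR-component of $R$ is of tree class $A_{\infty}$.
\item The stable AR-component containing $k$ is of tree class $A_{\infty}$.
\item The module $\m/\soc R$ is indecomposable.
\item The algebra $R/\soc R$ is not a nontrivial fibre product over $k$.
\end{enumerate}
If $\m^3 \neq 0$, then these hold if and only if $R$ is not a nontrivial connected sum over $k$.
\end{theorem}

\begin{proof}
A local algebra is a nontrivial fibre product over $k$ precisely when its maximal ideal is the direct sum of two nonzero ideals, so (3) and (4) are equivalent. By Lemmas \ref{reduction}, \ref{cases}, \ref{second} and \ref{first}, (3) implies (1), and (1) trivially implies (2).

Assume (2), and let $t$ be the quasi-length of $k$. Then $\m = \Omega k$ also has quasi-length $t$, in a component of tree class $A_{\infty}$. The only AR-sequence with a projective middle summand is
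$$0 \to \m \to R \oplus \m/\sigma \to R/\sigma \to 0.$$
In the component of $k$, the length is therefore additive on all meshes whose end terms have quasi-length less than $t$. It follows that $\ell(k)$ is the sum of the lengths of $t$ modules at the end of the component. Thus $t=1$, and $\m/\sigma$ is indecomposable.

If $R$ is a connected sum, with generators as above, then $\m$ annihilates $(y_1,\dots,y_s) \cap (z_1,\dots,z_t)$, and so $\m/\sigma$ decomposes. Conversely, suppose that $\m^3 \neq 0$ and that $\m/\sigma = I/\sigma \oplus I'/\sigma$, with both summands nonzero. If $\soc^2R \subseteq \m^2$, then
$$I' \subseteq (\m I)^{\perp} = (I \cap \m^2)^{\perp} = I^{\perp} + \soc^2R \subseteq I^{\perp} + \m^2,$$
and so $\m = I + I^{\perp}$. If $\soc^2R \not\subseteq \m^2$, replace $I$ by the ideal generated by a vector space complement of $\m^2 \cap \soc^2R$ in $\soc^2R$. Multiplication is a nondegenerate form on this complement, so $I \cap I^{\perp} = \sigma$, and again $\m = I + I^{\perp}$. In both cases $\sigma \subsetneq I \subsetneq \m$, in the second because $\m^3 \neq 0$. A minimal generating set of $\m$ chosen from $I \cup I^{\perp}$ then exhibits $R$ as a connected sum.
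\end{proof}

The remaining commutative local selfinjective algebras are the algebras $k[x]/(x^n)$, whose stable AR-quiver has tree class $A_{n-1}$. Commutativity cannot be dropped from Theorem \ref{maintheorem}. For the group algebra of a semidihedral $2$-group in characteristic two, the radical modulo the socle is indecomposable, and yet the component of $k$ has tree class $D_{\infty}$ (cf.\ \cite{Webb}).

\end{document}
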